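\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\Top}{\mathsf{Top}_*}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Alg}[1]{\mathsf{Alg}_{#1}}
\newcommand{\CAlg}{\mathsf{CAlg}^{\mathrm{nu}}}
\newcommand{\SymSeq}{\mathsf{SymSeq}}
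\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\Id}{\mathtt{Id}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Om}{\Omega^{\infty}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}

\title[Recovering a homotopy theory from its derivatives]{On recovering a homotopy theory from the derivatives of its identity functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when an $\infty$-category $\cC$ has the same Goodwillie tower as the algebras over the operad $\partial_*\Id_{\cC}$. There are three results. (i) This holds whenever the operad has a unit object, a condition which can be checked in the homotopy category and requires no vanishing of Tate constructions. (ii) If $\cC$ stabilizes to spectra, it holds if and only if $\cC$ embeds formally in an $\infty$-category whose operad has a unit. (iii) If $\cC$ stabilizes to spectra, and its derivatives are bounded below with the integral homology of the commutative operad, then $\cC$ has the Goodwillie tower of nonunital $E_\infty$-ring spectra. Under convergence and connectivity hypotheses these statements give equivalences of the $\infty$-categories themselves.
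\end{abstract}

\maketitle

\section{Introduction}

The Goodwillie derivatives of the identity functor of a homotopy theory $\cC$ form an operad. This is due to Ching for spaces \cite{Ch1}, and to Ching \cite{Ch2} and Blans--Blom \cite{BB1} in general. Clark \cite{Clark} proves that the operad attached to the category of $\cO$-algebras in spectra is $\cO$ again. He also proposes \cite[\S1.3]{Clark} that one should go the other way, and identify a suitable part of $\cC$ with algebras over $\partial_*\Id_{\cC}$.

This is not always possible. Pointed spaces and spectral Lie algebras have the same operad but different Goodwillie towers. Heuts \cite{Heuts} shows that the missing information is an infinite sequence of Tate diagonals, and obtains a positive answer when the relevant Tate constructions vanish. In this paper we give a criterion of another kind. It applies over the sphere spectrum, and there it is necessary as well as sufficient.

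We say \emph{category} for $\infty$-category. Let $\cC$ be \emph{differentiable}, that is, pointed and presentable, with filtered colimits commuting with finite limits. Put $\cV=\Spt(\cC)$ and $\cO=\partial_*\Id_{\cC}$. The terms of $\cO$ are multilinear functors $\cO_n\colon\cV^n\to\cV$. We call an object $e\in\cV$ a \emph{unit} for $\cO$ if $\cO_2(e,-)\simeq\Id_{\cV}$ and the operad compositions
\begin{equation}\label{eq:unit}
\begin{aligned}
\cO_2(e,\cO_n(M_1,\dots,M_n))&\to\cO_{n+1}(e,M_1,\dots,M_n),\\
\cO_n(\cO_2(e,M_1),M_2,\dots,M_n)&\to\cO_{n+1}(e,M_1,\dots,M_n)
\end{aligned}
\end{equation}
are equivalences for all $n\geq1$ and all $M_i\in\cV$.

A functor is \emph{formally exact} if it preserves finite limits and finite colimits up to maps that are equivalences on Taylor towers (Definition \ref{def:formal}). It is a \emph{formal embedding} if, in addition, its first derivative is fully faithful and has a colimit-preserving right adjoint. We say that $\cC$ is \emph{formally operadic} if there is a formally exact functor $\varphi\colon\cC\to\Alg{\cO}$ with $\partial_1\varphi\simeq\Id_{\cV}$.

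\begin{theorem}\label{main}
Let $\cC$ be differentiable and $\cO=\partial_*\Id_{\cC}$.
\begin{enumerate}[label=(\alph*)]
\item If $\cO$ has a unit, then $\cC$ is formally operadic.
\item More generally, $\cC$ is formally operadic if it has a formal embedding in a differentiable category $\cC^+$ such that $\partial_*\Id_{\cC^+}$ has a unit. If $\Spt(\cC)\simeq\Spt$, the converse holds.
\item If $\cC$ is formally operadic, then $\varphi$ identifies reduced finitary $n$-excisive functors into $\cC$ with those into $\Alg{\cO}$, for every $n$ and every differentiable source. If $\cC$ is also compactly generated, then Heuts' Goodwillie approximations satisfy $\mathcal P_n\cC\simeq\mathcal P_n\Alg{\cO}$ for all $n$.
\end{enumerate}
\end{theorem}

When Taylor towers converge, this gives the equivalence proposed in \cite{Clark}.

\begin{corollary}\label{descent}
Let $\cC$ be formally operadic, with $\Spt(\cC)\simeq\Spt$ and each $\cO_n$ a $(-1)$-connected spectrum. Assume that
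\begin{itemize}
\item[$(*)$] the Taylor tower of $\Id_{\cC}$ converges at every object, and $\cC$ is generated under colimits by an object $x$ with $\Si x\simeq S^1$.
\end{itemize}
Then $\cC$ is equivalent to the category of $0$-connected $\cO$-algebras.
\end{corollary}

The basic operad with a unit is the commutative one. For it we obtain a recognition theorem.

\begin{theorem}\label{comm}
Let $\cC$ be differentiable and $\cO=\partial_*\Id_{\cC}$.
\begin{enumerate}[label=(\alph*)]
\item Suppose all compositions $\cO_2(\cO_a,\cO_b)\to\cO_{a+b}$, $a,b\geq1$, are equivalences, and $\cO_2(e,-)\simeq\Id$ for some $e$. Then $\cO_2$ extends to a symmetric monoidal structure on $\cV$. Moreover, $\cC$ is formally operadic, and $\Alg{\cO}$ is equivalent to the category $\CAlg(\cV)$ of nonunital commutative algebras.
\item Suppose $\Spt(\cC)\simeq\Spt$, the spectra $\cO_n$ are bounded below, and $H_*(\cO;\mathbb Z)$ is the nonunital commutative operad. Then Theorem \ref{main}(c) holds with nonunital $E_\infty$-ring spectra in place of $\Alg{\cO}$. If $\cC$ satisfies $(*)$, it is equivalent to the category of $0$-connected nonunital $E_\infty$-ring spectra.
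\end{enumerate}
\end{theorem}

\subsection{Remark on Theorem \ref{main}}
The hypothesis of (a) concerns only the operad. So two differentiable categories with the same operad have the same polynomial approximations, provided that operad has a unit. This is not because Tate constructions vanish: for the commutative operad the first one is a shift of $S^{t\Sigma_2}\simeq S^{\wedge}_2$. Theorem \ref{comm} also shows an asymmetry in Koszul duality. The commutative operad determines its Goodwillie tower, while the Lie operad does not.

Every reduced operad in spectra is part of a two-colored operad with a unit, whose algebras are pairs of an $E_\infty$-ring and an algebra over it (Example \ref{ex:pairs}). Informally, then, (b) says that a homotopy theory is formally operadic exactly when it admits extension of scalars along $E_\infty$-rings.

\subsection{Earlier work}
The closest result is Heuts' theorem \cite[Theorem 0.1]{Heuts}, which reaches the conclusion of Theorem \ref{main}(c) from Tate vanishing. Tate vanishing also underlies the Lie models for $v_n$-periodic spaces \cite{Heuts2} and Malin's classification of Taylor towers \cite{Malin}. Blans--Blom \cite{BB2} study the assignment $\cC\mapsto\Alg{\cO}$, which they call the Goodwillie transform. Their chain rule is our main tool.

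Blans--Heuts \cite{BH} characterize the spectral Lie operad by means of the smash product of its algebras. Reimaa--Van der Linden--Vienne \cite{RVV} characterize ordinary commutative algebras by associativity of the dual, cosmash product. Both results concern categories already known to be operadic, whereas for us being operadic is the conclusion.

Several of our ideas have older sources. The first step of Proposition \ref{prop:scalars} is dual to the construction of smash products in a lextensive category \cite{CJ}. That extension of scalars separates homogeneous degrees is familiar from strict polynomial functors \cite{FS}. For $E_\infty$-rings, our functor $\Lambda$ is modeled on B\"okstedt's colimit over finite sets and injections, which Yeakel \cite{Yeakel} used in functor calculus.

\subsection{Outline of the argument}
The derivatives of any functor $\Top\to\cC$ assemble into an $\cO$-algebra. We therefore make an object $A\in\cC$ depend on an auxiliary space $X$. The unit provides a formal family $R(X)$ in $\cC$, which plays the role of the ideal $(t)$ in a polynomial ring. The derivatives in $X$ of $\fib(R(X)\sqcup A\to A)$ form an $\cO$-algebra resembling $(t)\oplus tA[t]$. Setting $t=1$ and discarding the scalars gives $\varphi(A)$.

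If $A$ is replaced by $X\wedge A$, the whole construction can be carried out in $\Alg{\cO}$, where it is easily seen to be exact. This replacement multiplies the $k$-th derivative in the variable $A$ by $X^{\wedge k}$. The key step, Lemma \ref{lem:twist}, shows that this factor has no effect once $t=1$.

\subsection{Organization of the paper}
Section \ref{sec:calc} recalls the calculus we use, and Section \ref{sec:formal} proves an inverse function theorem. Section \ref{sec:unit} studies algebras over an operad with a unit. Section \ref{sec:phi} constructs $\varphi$, and Section \ref{sec:proofs} contains the proofs of the main results.

\section{Functor calculus and the operad of derivatives}\label{sec:calc}

\subsection{Conventions}\label{conv}
Functors between differentiable categories are reduced and finitary unless we say otherwise. They form a category $\Fun(\cD,\cC)$. The $n$-excisive ones form a subcategory $\Exc^n(\cD,\cC)$, closed under filtered colimits, with left exact reflection $P_n$. A \emph{formal equivalence} is a map inverted by every $P_n$. A functor is \emph{exact} if it preserves finite limits and all colimits. We write $X\wedge A$ for the tensor of $A$ with a pointed space $X$, and $\cC_{A//A}$ for the pointed category of objects containing $A$ as a retract. The \emph{cosmash product} is
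\[A\diamond B=\fib(A\sqcup B\to A\times B).\]

We use the following facts from \cite{Goo} and \cite[\S\S6.1--6.2]{HA}. The derivative $\partial_nF\colon\Spt(\cD)^n\to\Spt(\cC)$ is the multilinearized $n$-th cross effect of $F$. It preserves colimits in each variable. As a functor of $F$ it is left exact, and it is exact if $\cC$ is stable. There are natural fiber sequences
\begin{equation}\label{eq:deloop}
P_nF\to P_{n-1}F\to\Om\Sigma\mathbb D_nF,\qquad
\mathbb D_nF(d)=\partial_nF(\Si d,\dots,\Si d)_{h\Sigma_n}.
\end{equation}
So a map is a $P_n$-equivalence if and only if it is an equivalence on $\partial_k$ for $k\leq n$.

A left exact functor $H$ acts levelwise on spectrum objects, and a colimit-preserving $H$ has a stabilization. In both cases the induced functor is $\partial_1H$, and we denote it by $H$ again. In the first case $\partial_n(HF)\simeq H\partial_nF$. In the second, $\partial_n(FH)\simeq\partial_nF(H-,\dots,H-)$. An exact functor commutes with the adjunction $(\Si,\Om)$, because $\Om\Si\simeq\colim_k\Omega^k\Sigma^k$.

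\subsection{Operads and the chain rule}
For stable presentable $\mathsf W$ and $\cV$, let $\SymSeq(\mathsf W,\cV)$ be the category of sequences of symmetric functors $\mathsf W^n\to\cV$, $n\geq0$, preserving colimits in each variable. These compose by a product $\circ$, with unit $I$ \cite[\S3.2]{BB1}. An \emph{operad} on $\cV$ is an algebra in $\SymSeq(\cV,\cV)$. For $\cV=\Spt$ this is an operad in spectra.

\begin{theorem}[{\cite[Theorems 3.3.2 and 4.4.7]{BB1}}]
The sequence $\partial_*\Id_{\cC}$ is an operad on $\Spt(\cC)$. For $F\colon\cD\to\cC$, the sequence $\partial_*F$ is naturally a $(\partial_*\Id_{\cC},\partial_*\Id_{\cD})$-bimodule. For composable functors there is a natural equivalence of bimodules
\[\partial_*F\circ_{\partial_*\Id_{\cD}}\partial_*G\simeq\partial_*(FG).\]
\end{theorem}

In particular, $P_n$-equivalences are stable under composition on either side.

Let $\cO=\partial_*\Id_{\cC}$, so that $\cO_0=0$ and $\cO_1=\Id$. Then $\Alg{\cO}$ is the category of left $\cO$-modules concentrated in arity $0$. Its free objects are
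\[TM=\bigoplus_{n\geq1}\cO_n(M,\dots,M)_{h\Sigma_n}.\]
Limits and sifted colimits are computed in $\cV$, and every algebra is a geometric realization of free ones. The linearization of $T$ is the identity, so the forgetful functor identifies $\Spt(\Alg{\cO})$ with $\cV$.

\begin{lemma}\label{lem:gr}
\begin{enumerate}[label=(\roman*)]
\item A map $f$ of left $\cO$-modules vanishing in arity $0$ is an equivalence in arities $\leq n$ if and only if $I\circ_{\cO}f$ is. In particular, if $I\circ_{\cO}M$ vanishes in arities $2,\dots,n$, then $\cO\circ M_1\to M$ is an equivalence in arities $\leq n$. The analogous statements hold for right modules.
\item The functor $\partial_*$ from $\Fun(\cD,\cC)$ to left $\cO$-modules is exact.
\item For $w\in\Spt(\cD)$, the functor
\[\gr_w\colon\Fun(\cD,\cC)\to\Alg{\cO},\qquad
\gr_wF=\partial_*F\circ w=\bigoplus_n\partial_nF(w,\dots,w)_{h\Sigma_n}\]
is exact. Together, these functors detect formal equivalences.
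\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is an equivalence below arity $n$, the bar construction shows that $f$ and $I\circ_{\cO}f$ have the same cofiber in arity $n$. This proves (i).

The functor $I\circ_{\cO}-$ preserves colimits, and it is conservative by (i). The chain rule gives $I\circ_{\cO}\partial_*F\simeq\partial_*(\Si F)$, which preserves colimits in $F$. This proves (ii).

The functor $-\circ w$ preserves finite limits, sifted colimits and free objects, so it is exact. Finally, $\mathbb D_nF(d)$ is a natural summand of $\gr_{\Si d}F$.
\end{proof}

\section{Formally exact functors}\label{sec:formal}

\begin{definition}\label{def:formal}
A functor $\varphi\colon\cC\to\cC'$ is \emph{formally exact} if, for all $\cD$ and $n$, the functor
\[\Fun(\cD,\cC)\to\Exc^n(\cD,\cC'),\qquad F\mapsto P_n(\varphi F)\]
preserves finite limits and finite colimits.
\end{definition}

Since $P_n(\varphi F)\simeq P_n(\varphi P_nF)$, such a functor induces exact functors
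\[\varphi_n\colon\Exc^n(\cD,\cC)\to\Exc^n(\cD,\cC'),\]
compatible with the $P_k$. Formally exact functors are closed under composition.

Let $H$ be $\varphi\Om$ or $\Si\varphi$. Then $H\to\Omega H\Sigma$ is a formal equivalence, and hence so is $H\to P_1H=\colim_k\Omega^kH\Sigma^k$. We therefore have formal equivalences
\begin{equation}\label{eq:linear}
\varphi\,\Om\to\Om\partial_1\varphi,\qquad \Si\varphi\to\partial_1\varphi\,\Si.
\end{equation}
The first one uses only the condition on finite limits.

\begin{proposition}\label{prop:ift}
Suppose $\varphi$ is formally exact and $\partial_1\varphi$ is an equivalence. Then each $\varphi_n$ is an equivalence.
\end{proposition}

\begin{proof}
The stabilization of $\Exc^n(\cD,\cC)$ is $\Exc^n(\cD,\Spt(\cC))$. By \eqref{eq:linear}, $\varphi_n$ acts on it by composition with $\partial_1\varphi$, which is an equivalence. Being exact, $\varphi_n$ commutes with the stabilization adjunctions. So it is an equivalence on all mapping spaces $\Map(F,\Om H)$, and its image contains all infinite loop objects. By \eqref{eq:deloop}, every object on either side is built from infinite loop objects by finitely many fiber sequences. Thus $\varphi_n$ is fully faithful and essentially surjective.
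\end{proof}

\subsection{Goodwillie approximations of categories}
Let $\cC$ be pointed and compactly generated. A \emph{weak $n$-excisive approximation} is an adjunction $j\colon\cC\rightleftarrows\cL\colon r$ to another such category, where $\Id_{\cL}$ is $n$-excisive and the unit and counit are $P_n$-equivalences. It is \emph{strong} if every weak $n$-excisive approximation of $\cL$ is an equivalence. Heuts proves that a strong approximation $\mathcal P_n\cC$ exists and is unique \cite[Theorem 1.7]{Heuts}. Weak approximations compose, so any weak approximation gives $\mathcal P_n\cC\simeq\mathcal P_n\cL$.

\begin{proposition}\label{prop:heuts}
In Proposition \ref{prop:ift}, suppose $\cC$ and $\cC'$ are compactly generated. Then $\mathcal P_n\cC\simeq\mathcal P_n\cC'$ for every $n$.
\end{proposition}

\begin{proof}
Consider those $F\in\Exc^n(\Top,\cC)$ for which $P_n\Si F$ has the form $X\mapsto X\wedge M$ with $M$ compact. They are closed under finite colimits. They are compact by \eqref{eq:deloop}, because $\Map(F,\Om H)\simeq\Map(M,H(S^0))$. Their closure $\cL$ under filtered colimits is therefore compactly generated, and its inclusion has a finitary right adjoint. The equivalence $\varphi_n$ matches $\cL$ with the corresponding category for $\cC'$. It suffices to show that
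\[j(A)=P_n(X\mapsto X\wedge A),\qquad r(F)=F(S^0)\]
define a weak $n$-excisive approximation $\cC\rightleftarrows\cL$. The unit is $\Id\to P_n\Id$, as required.

The right adjoint of the inclusion of $\cL$ commutes with $P_n$. So the remaining conditions can be checked in $\Exc^n(\Top,\cC)$, and hence after applying $\partial_k$ for $k\leq n$. Write $M(F)=\partial_1F(S^0)$. By Lemma \ref{lem:gr}(i), for $F\in\cL$ we have naturally
\[\partial_kF(S^0,\dots,S^0)\simeq\cO_k(M(F),\dots,M(F)),\qquad k\leq n.\]
Since $M$ preserves colimits, $\Id_{\cL}$ is $n$-excisive.

For the counit, it remains to see that $\Si r\simeq Mjr\to M$ is a $P_n$-equivalence. This can be checked after restriction along each functor $Y\mapsto Y\wedge F$ from $\Top$ to $\cL$. The assembly map $Y\wedge F\to F(Y\wedge-)$ is an equivalence in $\Exc^n(\Top,\cC)$, since it is one after applying $P_n\Si$. The restricted map is thus the linearization $\Si F(Y)\to Y\wedge M(F)$. This is a $P_n$-equivalence by the definition of $\cL$.
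\end{proof}

\section{Operads with a unit and their algebras}\label{sec:unit}

Let $e$ be a unit for $\cO$. Write $\cA=\Alg{\cO}$ and $M\otimes N=\cO_2(M,N)$; this product need not be associative. Let $\cV_0\subset\cV$ be the localizing subcategory generated by $e$. By \eqref{eq:unit} we have $\cO_n(e,\dots,e)\simeq e$, so $\cV_0$ is closed under the functors $\cO_n$. Algebras whose underlying object lies in $\cV_0$ will be called \emph{scalars}. They form a full subcategory $\cA_0\subset\cA$, closed under colimits and finite limits.

\begin{lemma}\label{lem:flat}
\begin{enumerate}[label=(\roman*)]
\item For $L\in\cV_0^a$ and $M\in\cV^b$ with $a,b\geq1$, the composition $\cO_a(L)\otimes\cO_b(M)\to\cO_{a+b}(L,M)$ is an equivalence.
\item For $R\in\cA_0$ and $B\in\cA$, the natural map $R\oplus B\oplus(R\otimes B)\to R\sqcup B$ is an equivalence in $\cV$. Thus $R\diamond B$ has underlying object $R\otimes B$.
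\item Pushout along a map of scalars preserves pullbacks.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps \eqref{eq:unit} remain equivalences when $e$ is replaced by any object of $\cV_0$. This gives (i) for $a=1$. For $a>1$, put $K=\cO_{a-1}(L_2,\dots,L_a)$ and $N=\cO_b(M)$. There are equivalences over $\cO_{a+b}(L,M)$
\[\cO_a(L)\otimes N\leftarrow(L_1\otimes K)\otimes N\to\cO_3(L_1,K,N)\leftarrow L_1\otimes(K\otimes N).\]
The last term maps to $\cO_{a+b}(L,M)$ by an equivalence, by induction and \eqref{eq:unit}.

Both sides of (ii) preserve sifted colimits, so we may take $R=TL$ and $B=TM$ with $L\in\cV_0$. Then $R\sqcup B=T(L\oplus M)$. Expanding this and applying (i) gives the claim.

For (iii), write $B\sqcup_RR'=|B\sqcup R^{\sqcup\bullet}\sqcup R'|$. Each term preserves pullbacks in $B$ by (ii), and realizations commute with pullbacks in $\cA$.
\end{proof}

\begin{proposition}\label{prop:scalars}
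The product $\otimes$ extends to a symmetric monoidal structure on $\cV_0$ with unit $e$. There is an equivalence $\Gamma\colon\cA_0\to\CAlg(\cV_0)$ such that $\Gamma A$ has underlying object $A\otimes e$.
\end{proposition}

\begin{proof}
\emph{Step 1: the cosmash product.}
Let $\cB$ be a pointed category with finite limits and finite coproducts, in which each functor $A\sqcup-$ preserves pullbacks. We claim that $\diamond$ is a nonunital symmetric monoidal structure on $\cB$, for which every object is naturally a nonunital commutative algebra.

Enlarge the universe so that $\cB$ is small. Give the category of all reduced functors $\cB\to\Top$ the pointwise smash product. This category is generated under colimits by the functors $h^A=\Map(A,-)$. Let $\ell$ be its localization onto the left exact functors, which is generated by the maps
\[h^A\sqcup_{h^B}h^{A'}\to h^{A\times_BA'}.\]
Since $h^C\times h^A\simeq h^{C\sqcup A}$, the hypothesis says that the product of such a map with $h^C$ has the same form. Its smash product with $h^C$ is then an $\ell$-equivalence. So $\ell$ is compatible with the smash product \cite[2.2.1.9]{HA}. Moreover $\ell(h^A\wedge h^B)\simeq h^{A\diamond B}$, so the resulting structure restricts to $\cB^{\mathrm{op}}$. The reduced diagonal of $h^A$ gives the algebra structure on $A$. With this structure, the composite
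\begin{equation}\label{eq:mult}
A\diamond B\to(A\sqcup B)\diamond(A\sqcup B)\to A\sqcup B
\end{equation}
is the inclusion of the fiber. By left Kan extension, the construction is natural for functors preserving finite limits and finite coproducts.

\emph{Step 2: stabilization.}
The product $\diamond$ is left exact in each variable. So $\cB$ is a nonunital commutative algebra for the tensor product $\boxtimes$ of categories with finite limits, dual to that of \cite[\S4.8.1]{HA}. Stable categories form an ideal for $\boxtimes$, since they are the pointed ones on which $\Omega$ is invertible. Their inclusion has right adjoint $\Spt(-)$, and this adjunction lifts to nonunital commutative algebras \cite[\S7.3.2]{HA}. Hence $\Om\colon\Spt(\cB)\to\cB$ is a map of such algebras. The algebra map $\cB\boxtimes\Spt(\cB)\to\cB\boxtimes\cB\to\cB$ has stable source, so it lifts to $\Spt(\cB)$. We obtain a nonunital symmetric monoidal functor
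\begin{equation}\label{eq:action}
\cB\times\Spt(\cB)\to\Spt(\cB).
\end{equation}

Take $\cB=\cA_0$, as Lemma \ref{lem:flat}(ii) allows. Then $\Spt(\cB)=\cV_0$. Both its product and \eqref{eq:action} are given on underlying objects by $\otimes$. The object $e$ is a quasi-unit, so the structure on $\cV_0$ extends uniquely to a unital one \cite[5.4.4.7]{HA}. Applying \eqref{eq:action} to the algebra $A$ and the unit algebra $e$ defines $\Gamma A$. The functor $\Gamma$ preserves sifted colimits, and it preserves coproducts by \eqref{eq:mult} and Lemma \ref{lem:flat}(ii).

\emph{Step 3: free algebras.}
The inclusion $L\to TL$ induces a map
\[\alpha_L\colon\Sym^{\geq1}(L\otimes e)\to\Gamma TL.\]
To prove that it is an equivalence, we introduce a grading. Steps 1 and 2 apply equally to left $\cO$-modules in $\SymSeq(\Spt,\cV_0)$. Here the $\cO_n$ act by Day convolution, Lemma \ref{lem:flat} has the same proof, and the unit is $e$ in arity $0$. The functor $-\circ S^0$ from these modules to $\cA_0$ is exact and preserves the unit, so it commutes with $\Gamma$. It therefore suffices to treat the analogous map $\widetilde\alpha_L$, in which $L$ is placed in arity $1$.

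In arity $n$, the map $\widetilde\alpha_L$ is a transformation between $n$-homogeneous functors of $L$. It is an equivalence for $n=1$. Its source and target send sums to coproducts of commutative algebras. So its $n$-th cross effect is $\widetilde\alpha_{L_1}\otimes\dots\otimes\widetilde\alpha_{L_n}$, which is an equivalence in arity $n$. Thus $\widetilde\alpha_L$ and $\alpha_L$ are equivalences.

It follows that $\Gamma$ induces equivalences
\[\Map(TL,A)\simeq\Map(L\otimes e,A\otimes e)\simeq\Map(\Gamma TL,\Gamma A).\]
Free algebras generate both categories under colimits, so $\Gamma$ is an equivalence.
\end{proof}

The next proposition makes precise the operation of setting $t=1$. For $A\in\cA$, we regard $Te\sqcup A$ and $Te\times A$ as objects of $\cA_{Te//Te}$ in the evident way.

\begin{proposition}\label{prop:lambda}
There is an exact functor $\lambda\colon\cA_{Te//Te}\to\cA$ such that:
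\begin{enumerate}[label=(\roman*)]
\item $\lambda(Te\times A)\simeq0$ for all $A\in\cA$;
\item the functor $\rho(A)=\lambda(Te\sqcup A)$ is exact, and the underlying object of $\rho(A)$ is naturally equivalent to that of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the scalar corresponding to the unit algebra under $\Gamma$. Its underlying object is equivalent to $e$, which gives a map $Te\to E$. The map $E\diamond E\to E\sqcup E\to E$ is an equivalence, since this is true of the unit algebra. So the multiplication $E\otimes E\to E$ is an equivalence. By induction and \eqref{eq:unit}, so is every $\cO_n(E,\dots,E)\to E$. Define
\[\kappa\colon\cA_{E//E}\to\cA,\qquad\kappa(B)=\fib\bigl(B\to E\times(B\sqcup_E0)\bigr).\]
This functor preserves sifted colimits, and it preserves finite limits by Lemma \ref{lem:flat}(iii). Also $\kappa(E\sqcup A)=E\diamond A$, which has underlying object $E\otimes A\simeq A$.

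We claim that the map $T(E\otimes M)\to E\diamond TM$ induced by $M\to TM$ is an equivalence. Write $E^n$ and $M^n$ for lists of $n$ copies. Associativity of the action on $E\sqcup TM$ gives a $\Sigma_n$-equivariant diagram over that algebra:
\[\cO_n((E\otimes M)^n)\to\cO_{2n}(E^n,M^n)\leftarrow\cO_n(E^n)\otimes\cO_n(M^n)\to E\otimes\cO_n(M^n).\]
The first map is an equivalence by $n$ applications of \eqref{eq:unit}, the second by Lemma \ref{lem:flat}(i), and the third by the previous paragraph. Taking homotopy orbits and summing over $n$ proves the claim.

The category $\cA_{E//E}$ is monadic over $\cV$ via $B\mapsto\fib(B\to E)$, with free objects $E\sqcup TM$. By the claim, $\kappa$ preserves coproducts of free objects. So $\kappa$ is exact. Put
\[\lambda(B)=\kappa(B\sqcup_{Te}E).\]
This is exact by Lemma \ref{lem:flat}(iii), and (ii) follows from $\rho(A)=E\diamond A$.

For (i), put $Z=0\sqcup_{Te}E$ and $Z'=0\sqcup_{Te}0$. Applying Lemma \ref{lem:flat}(iii) to the pullback $Te\times_0A$ identifies $\lambda(Te\times A)$ with the fiber of
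\[\fib(Z\sqcup A\to Z)\to\fib(Z'\sqcup A\to Z').\]
So it suffices to show that $Z\to Z'$ is an equivalence. Apply $\Gamma$ and adjoin units. The map becomes the projection
\[e\otimes_{\Sym(e)}(e\times e)\to e\otimes_{\Sym(e)}e\]
onto the first factor. Here the generator of $\Sym(e)$ maps to $0$ in the left-hand copy of $e$, and to $(0,u)$ in $e\times e$, with $u$ invertible. The second factor is a commutative algebra in which $u=0$, so it vanishes.
\end{proof}

\subsection{Recognizing units}\label{recognize}
Let $\cro_n$ be the $n$-th cross effect of $\Id_{\cC}$. Among functors reduced in each variable, it is the universal one mapping to $A_1\sqcup\dots\sqcup A_n$. This gives natural maps
\[A_0\diamond\cro_n(A_1,\dots,A_n)\to\cro_{n+1}(A_0,\dots,A_n)\leftarrow\cro_n(A_0\diamond A_1,A_2,\dots,A_n),\]
which are preserved by exact functors.

In a category of operadic algebras, evaluate these maps at free algebras $A_i=TM_i$. The middle term is the summand of $T(M_0\oplus\dots\oplus M_n)$ in which every $M_i$ occurs. On the parts linear in each $M_i$, the maps are the two compositions of the operad appearing in \eqref{eq:unit}. For a general $\cC$, apply $\gr_w$ with $\cD=\cC^{n+1}$ and $w=(M_0,\dots,M_n)$. This sends the $i$-th projection to $TM_i$. So the multilinearizations of the displayed maps are the compositions of $\partial_*\Id_{\cC}$.

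Consequently, if $\cC$ is defined by an operad, possibly colored, we may test \eqref{eq:unit} on the defining operad. For instance, if $\cV$ is stable and presentably symmetric monoidal, its unit is a unit for the derivatives of the identity of $\CAlg(\cV)$.

\begin{example}\label{ex:pairs}
Let $\mathcal Q$ be an operad in spectra with $\mathcal Q_0=0$ and $\mathcal Q_1=S^0$. Let $\cC^+$ be the category of pairs $(R,A)$, where $R$ is a nonunital $E_\infty$-ring and $A$ is a $\mathcal Q$-algebra in modules over $S^0\oplus R$. These are the algebras over a two-colored operad. The free object on $(L,M)$ is $(\Sym^{\geq1}L,\ \Sym L\wedge(\mathcal Q\circ M))$. So $\Spt(\cC^+)=\Spt\times\Spt$, and the $n$-th derivative of the identity sends $(L_i,M_i)_{i\leq n}$ to
\[\Bigl(\ \bigwedge_iL_i,\quad\bigoplus_{\emptyset\neq J\subset\{1,\dots,n\}}\mathcal Q_J\wedge\bigwedge_{j\in J}M_j\wedge\bigwedge_{i\notin J}L_i\Bigr).\]
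For $e=(S^0,0)$, the maps \eqref{eq:unit} are the evident identifications of summands. Thus $e$ is a unit. The functor $\Alg{\mathcal Q}\to\cC^+$, $A\mapsto(0,A)$, is exact, and its derivative is the inclusion of the second factor. It is therefore a formal embedding.
\end{example}

\section{A comparison functor from $\cC$ to $\Alg{\cO}$}\label{sec:phi}

We continue to assume that $\cO=\partial_*\Id_{\cC}$ has a unit $e$.

\subsection{Formal families}
Let $\Tow$ be the category of towers $(B_n)_{n\geq1}$ in $\Fun(\Top,\cC)$ such that each $B_{n+1}\to B_n$ is a $P_n$-equivalence. We identify a functor with its constant tower, and write $X$ for the variable in $\Top$. The category $\Tow$ is differentiable, and its colimits and finite limits are computed pointwise.

The left module $\partial_*B=\lim_n\partial_*B_n$ agrees with $\partial_*B_n$ in arities $\leq n$. By Lemma \ref{lem:gr}, we get an exact functor
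\[\gr\colon\Tow\to\cA,\qquad\gr B=\partial_*B\circ S^0.\]
For $m\geq1$ it sends the spectrum object $X^{\wedge m}\wedge e$ to $((\Sigma_m)_+\wedge e)_{h\Sigma_m}\simeq e$.

\begin{proposition}\label{prop:R}
There is an object $R\in\Tow$ with $\gr R\simeq Te$.
\end{proposition}

\begin{proof}
Put $t(X)=\Om(X\wedge e)$. For $A\in\cC$, let $U(A)\in\cV$ be the first derivative of $X\mapsto A\diamond t(X)$, evaluated at $S^0$. Then $\partial_1U\simeq-\otimes e\simeq\Id$.

For $F\colon\cD\to\cC$, regard $F\diamond t$ as a functor on $\cD\times\Top$. Each $\gr_w$ sends $t$ to a scalar. By Lemma \ref{lem:flat}(ii), $\gr_w(F\diamond t)$ is therefore left exact in $F$. Hence so are all derivatives of $F\diamond t$. Now $\partial_k(UF)$ is the part of $\partial_{k+1}(F\diamond t)$ with $k$ inputs from $\cD$ and one from $\Top$. It follows that $F\mapsto P_n(UF)$ is left exact. In particular we have left exact finitary functors
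\[U_n\colon\Exc^n(\Top,\cC)\to\Exc^n(\Top,\cV),\qquad U_nF=P_n(UF).\]
They satisfy $U_n\Om\simeq\Id$, by the first map in \eqref{eq:linear}.

Induction along the fiber sequences \eqref{eq:deloop} now gives two facts. First, $U_n$ preserves arbitrary products, since it does so on infinite loop objects. Second, $U_{n+1}$ preserves $n$-excisive objects, and so agrees with $U_n$ on them.

By the first fact, $U_n$ has a left adjoint. Let $R_n$ be its value on $X\wedge e$. The second fact gives $P_nR_{n+1}\simeq R_n$, so $R=(R_n)$ lies in $\Tow$. Passing to left adjoints in $U_n\Om\simeq\Id$ gives $P_n\Si R_n\simeq X\wedge e$. By Lemma \ref{lem:gr}(i), $\partial_*R$ is the free left module on $e$ in arity $1$.
\end{proof}

\begin{definition}\label{def:phi}
Let $\cK=\Tow_{R//R}$, and let $\Lambda$ be the exact functor
\[\cK\xrightarrow{\ \gr\ }\cA_{Te//Te}\xrightarrow{\ \lambda\ }\cA.\]
Define $G\colon\cC\to\cK$ by
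\[G(A)_n(X)=\fib\bigl(R_n(X)\sqcup A\to A\bigr),\]
with its evident maps from and to $R_n(X)$. Put $\varphi=\Lambda G\colon\cC\to\cA$.
\end{definition}

The tower $G(A)$ does lie in $\Tow$, because it is obtained from $R$ by composing with a reduced finitary functor. Since $G(0)=R$ is the zero object of $\cK$, both $G$ and $\varphi$ are reduced and finitary.

\subsection{Restriction to the diagonal}\label{diagonal}
Let $H\colon\Top\to\cK$ be finitary, but not necessarily reduced. Set
\[(\delta H)_n(X)=H(X)_n(X).\]
To see that $\delta H\in\cK$, consider the map $H(Y)_{n+1}(X)\to H(Y)_n(X)$. It is a $P_n$-equivalence in $X$ for each $Y$. It is then a $P_n$-equivalence in $(X,Y)$, because an $n$-excisive functor on a product is $n$-excisive in each variable. Restriction to the diagonal preserves this property.

The functor $\delta$ is exact, since colimits and finite limits are pointwise. For $N\in\Spt(\cK)$ and $Z\in\Fun(\cD,\cK)$, put
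\[\theta_kN=\delta(Y\mapsto Y^{\wedge k}\wedge N),\qquad Z^\flat(d)=\delta(Y\mapsto Z(Y\wedge d)).\]
Derivatives are computed pointwise in $Y$, they are multilinear, and they commute with the exact functor $\delta$. So there are natural equivalences
\begin{gather}
\partial_k(Z^\flat)\simeq\theta_k\partial_kZ,\label{eq:flat}\\
\partial_2\Id_{\cK}(\theta_kN',N)\simeq\theta_k\partial_2\Id_{\cK}(N',N)\simeq\partial_2\Id_{\cK}(N',\theta_kN).\label{eq:move}
\end{gather}
Here and below, we do not need to keep track of symmetric group actions on derivatives.

\begin{lemma}\label{lem:twist}
For each $k$ there is an equivalence $\Lambda\theta_k\simeq\Lambda$ of functors $\Spt(\cK)\to\cV$.
\end{lemma}

\begin{proof}
The functor $R\sqcup-\colon\Tow\to\cK$ preserves colimits. For $m\geq1$, let $N_m\in\Spt(\cK)$ be the image of $X^{\wedge m}\wedge e$ under its stabilization. Since $R\sqcup-$ commutes with restriction to the diagonal, $\theta_kN_1\simeq N_{k+1}$. Since $\Lambda(R\sqcup-)\simeq\rho\gr$, we have $\Lambda N_m\simeq e$ for every $m$.

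Lemma \ref{lem:flat}(ii) gives $\partial_2\Id_{\cA}(e,M)\simeq e\otimes M\simeq M$. As $\Lambda$ is exact, it follows that
\[\Lambda\,\partial_2\Id_{\cK}(N_m,N)\simeq\partial_2\Id_{\cA}(e,\Lambda N)\simeq\Lambda N,\]
naturally in $N$. By \eqref{eq:move},
\[\Lambda\theta_kN\simeq\Lambda\,\partial_2\Id_{\cK}(N_1,\theta_kN)\simeq\Lambda\,\partial_2\Id_{\cK}(N_{k+1},N)\simeq\Lambda N.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:phi}
The functor $\varphi$ is formally exact. For every $F\colon\cD\to\cC$ and every $k$ there is an equivalence $\partial_k(\varphi F)\simeq\partial_kF$.
\end{proposition}

\begin{proof}
By \eqref{eq:flat} and Lemma \ref{lem:twist}, for $Z\in\Fun(\cD,\cK)$ we have naturally
\begin{equation}\label{eq:key}
\partial_k(\Lambda Z)\simeq\Lambda\partial_kZ\simeq\Lambda\theta_k\partial_kZ\simeq\partial_k(\Lambda Z^\flat).
\end{equation}

Take $Z=GF$. Let $F_d\in\Tow$ be the functor $X\mapsto F(X\wedge d)$. Then $(GF)^\flat(d)$ is the fiber, in $\cK$, of $R\sqcup F_d\to R\times F_d$. Applying $\gr$ and Proposition \ref{prop:lambda} gives
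\begin{equation}\label{eq:rees}
\Lambda(GF)^\flat(d)\simeq\rho(\gr F_d),
\end{equation}
naturally in $F$ and $d$. The right side is exact as a functor of $F$.

Now let $(F_\alpha)$ be a finite diagram, and let $f$ be one of the comparison maps
\[\colim_\alpha GF_\alpha\to G\colim_\alpha F_\alpha,\qquad G\lim\nolimits_\alpha F_\alpha\to\lim\nolimits_\alpha GF_\alpha.\]
The functor $Z\mapsto\Lambda Z^\flat$ is exact, so \eqref{eq:rees} shows that $\Lambda f^\flat$ is an equivalence. By \eqref{eq:key}, $\Lambda f$ is a formal equivalence. Since $\Lambda$ is exact, $\Lambda f$ is the corresponding comparison map for $\varphi$. Thus $\varphi$ is formally exact.

Finally, the underlying object of $\rho(\gr F_d)$ is $\bigoplus_m\mathbb D_mF(d)$. Its $k$-th derivative in $d$ is $\partial_kF$. The last assertion follows from \eqref{eq:key} and \eqref{eq:rees}.
\end{proof}

\section{Recovering $\cC$ from the derivatives of $\Id_{\cC}$}\label{sec:proofs}

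\subsection{Proof of Theorem \ref{main}(a) and (c)}
Part (a) is Proposition \ref{prop:phi}; taking $F=\Id_{\cC}$ there gives $\partial_1\varphi\simeq\Id$. Part (c) follows from Propositions \ref{prop:ift} and \ref{prop:heuts}. For the latter, note that $\cV$ and $\Alg{\cO}$ are compactly generated when $\cC$ is. \qed

\subsection{Proof of Theorem \ref{main}(b)}
Let $i\colon\cC\to\cC^+$ be a formal embedding. Write $\cO^+=\partial_*\Id_{\cC^+}$ and $\iota=\partial_1i$, and let $\iota^R$ be the right adjoint of $\iota$. By \eqref{eq:linear} and the chain rule, both $\partial_*i\circ_{\cO}I$ and $I\circ_{\cO^+}\partial_*i$ are concentrated in arity $1$. By Lemma \ref{lem:gr}(i), the inclusion of $\iota$ induces equivalences
\begin{equation}\label{eq:bimodule}
\iota\circ\cO\xrightarrow{\ \sim\ }\partial_*i\xleftarrow{\ \sim\ }\cO^+\circ\iota
\end{equation}
of right and left modules, respectively.

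Consider $i_*=\partial_*i\circ_{\cO}-\colon\Alg{\cO}\to\Alg{\cO^+}$. By \eqref{eq:bimodule}, it is given by $\iota$ on underlying objects, and it takes the free algebra on $M$ to the free algebra on $\iota M$. Hence it is exact, and it reflects formal equivalences because $\iota$ is fully faithful. Its right adjoint $q$ is given by $\iota^R$ on underlying objects, so $q$ is left exact and finitary. On spectrum objects, the counit $i_*q\to\Id$ is the counit $\iota\iota^R\to\Id$.

Let $\varphi^+\colon\cC^+\to\Alg{\cO^+}$ be the functor of Definition \ref{def:phi}, and put $\varphi=q\varphi^+i$. By Proposition \ref{prop:phi} and \eqref{eq:bimodule},
\[\partial_k(\varphi^+i)\simeq\partial_ki\simeq\iota\,\cO_k.\]
These functors take values in the image of $\iota$, so the counit $i_*\varphi\to\varphi^+i$ is a formal equivalence. Therefore $i_*\varphi$ is formally exact, and hence so is $\varphi$. Also $\partial_1\varphi\simeq\iota^R\iota\simeq\Id$. Thus $\cC$ is formally operadic.

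Conversely, suppose $\cC$ is formally operadic and $\Spt(\cC)\simeq\Spt$. Then $\cO$ is an operad in spectra. Composing $\varphi$ with the formal embedding of Example \ref{ex:pairs} gives the required embedding of $\cC$. \qed

\subsection{Proof of Corollary \ref{descent}}
Put $\widehat{\cC}=\lim_n\Exc^n(\Top,\cC)$, with transition functors $P_n$. The functor
\[j\colon\cC\to\widehat{\cC},\qquad j(A)=\bigl(P_n(X\mapsto X\wedge A)\bigr)_n\]
has right adjoint $r(F)=\lim_nF_n(S^0)$. The unit is $A\to\lim_nP_n\Id(A)$. By $(*)$, $j$ identifies $\cC$ with the closure of $jx$ under colimits.

Make the same definitions for $\cA=\Alg{\cO}$. The $0$-connected algebras are generated under colimits by $TS^1$. The Taylor tower of the identity converges on them, by \cite{HH,Pereira} (see also \cite[\S3]{Clark}). So $j$ identifies them with the closure of $jTS^1$ under colimits. Proposition \ref{prop:ift} gives an equivalence $\widehat{\cC}\simeq\widehat{\cA}$. It remains to show that the image $F$ of $jx$ is $jTS^1$.

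This equivalence preserves stabilizations and Taylor layers. So $P_n\Si F_n\simeq X\wedge S^1$, and the fiber of $F_n(S^0)\to F_{n-1}(S^0)$ has underlying spectrum $(\cO_n\wedge S^n)_{h\Sigma_n}$. That spectrum is $(n-1)$-connected. Hence $r(F)\to F_1(S^0)\simeq S^1$ is surjective on $\pi_1$. A lift of the generator gives a map $TS^1\to r(F)$. Its adjoint $jTS^1\to F$ is an equivalence on first derivatives. It is then an equivalence after each $P_n\Si$, since both sides become linear. By Lemma \ref{lem:gr}(i) it is an equivalence. \qed

\subsection{Proof of Theorem \ref{comm}}
In (a), the first map of \eqref{eq:unit} is an equivalence by hypothesis. The second is the identity for $n=1$. For $n\geq2$, the equivalence $\cO_2(-,\cO_{n-1})\simeq\cO_n$ identifies it with the composition $\cO_2(\cO_2,\cO_{n-1})\to\cO_{n+1}$. So $e$ is a unit, and Theorem \ref{main}(a) applies.

The hypothesis also says that Lemma \ref{lem:flat}(i) holds with $\cV$ in place of $\cV_0$. The proofs of Lemma \ref{lem:flat}(ii) and Proposition \ref{prop:scalars} use only this and $e\otimes-\simeq\Id$. They give the symmetric monoidal structure on $\cV$ and the equivalence $\Alg{\cO}\simeq\CAlg(\cV)$.

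In (b), the Hurewicz theorem shows that each $\cO_n$ is equivalent to $S^0$, and that all compositions are equivalences. So (a) applies with $e=S^0$. The smash product is the only symmetric monoidal structure on $\Spt$ which has unit $S^0$ and preserves colimits in each variable \cite[4.8.2.19]{HA}. Thus $\Alg{\cO}$ is equivalent to the category of nonunital $E_\infty$-ring spectra, compatibly with underlying spectra. Theorem \ref{main}(c) and Corollary \ref{descent} finish the proof. \qed

\end{document}
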